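\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\sa}{s\alpha}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SI}{{\boldsymbol{\Sigma}}^1_1}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\rot}{rot}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-Borel special alpha-limit sets are locally generic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E15, 37C20; Secondary: 37B20, 37G25}
\keywords{special alpha limit set, non-Borel analytic set, generic endomorphism, blender, renormalization}

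\begin{document}

\begin{abstract}
We study the special $\alpha$-limit sets of typical maps. Every compact manifold of dimension at least three carries a $C^1$-open set of self-maps in which, for each $1\le r\le\infty$, a $C^r$-generic map has a complete analytic, hence non-Borel, special $\alpha$-limit set at every point of a prescribed ball. For $r=0$ the opposite holds: under a generic continuous map, every point which is not chain recurrent has a Borel special $\alpha$-limit set.
\end{abstract}

\maketitle

Let $f$ be a continuous self-map of a compact metric space. A \emph{backward orbit} of a point $x$ is a sequence $(x_k)_{k\in\N}$ with $x_0=x$ and $f(x_{k+1})=x_k$, and its \emph{$\alpha$-limit set} is the set of its subsequential limits. The union of these sets over all backward orbits of $x$ is the \emph{special $\alpha$-limit set} $\sa(x)$, introduced by Hero~\cite{Hero}. It describes where a system now in the state $x$ may have come from.

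Since the definition quantifies over a possibly uncountable set of orbits, Kolyada, Misiurewicz, and Snoha~\cite{KMS} asked whether $\sa(x)$ must be Borel, or at least analytic. The answer depends on the space.

\begin{enumerate}[wide, labelwidth=!, labelindent=0pt]
\item On the interval, Hant\'akov\'a and Roth~\cite{HR} proved that $\sa(x)$ is both $F_\sigma$ and $G_\delta$, and that it is closed if $f$ is piecewise monotone. For the induced map on subintervals, Jeli\'c and Oprocha~\cite{JO} recently showed that nondegenerate intervals have closed $\sa$-limit sets.

\item Jackson, Mance, and Roth~\cite{JMR} proved that $\sa(x)$ is analytic in every compact metric space. By coding ill-founded trees into backward orbits, they also produced a continuous map of the square and a point for which it is not Borel.
\end{enumerate}

The example of~\cite{JMR} relies on the exact total invariance of an embedded subshift, so it gives no information about nearby maps. One could still hope that non-Borel $\sa$-limit sets are a degeneracy, which disappears once the map is smooth and typical, or once the point is typical. Our main result, Theorem~\ref{th:main}, shows that this is false in every dimension $d\ge3$. There is an open set of smooth maps in which a generic map has a $\SI$-complete $\sa$-limit set at \emph{every} point of a ball. The ball may fill almost the whole volume of the manifold. Some restriction to an open set of maps is necessary, because the $\sa$-limit sets of a diffeomorphism are closed.

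It is smoothness that makes the phenomenon persist. The theorem holds in the $C^r$ topology for all $1\le r\le\infty$, and we begin in Section~\ref{sec:C0} by showing that it fails for $r=0$. In Section~\ref{sec:tower} we describe a sequence of finite configurations, each stable under perturbation, which together force $\sa(x)$ to be $\SI$-complete. Section~\ref{sec:plane} contains two approximation lemmas for plane maps. In Section~\ref{sec:smooth} we prove that each configuration gives rise to the next after an arbitrarily small perturbation.

As in~\cite{JMR}, completeness comes from ill-founded trees. Several tools come from smooth dynamics. Blenders are due to Bonatti and D\'iaz~\cite{BD96}, and were used for non-invertible maps by Berger~\cite{Berger}. Robust configurations which reproduce themselves appear in~\cite{BD03,BCDG}. The idea of approximating a given map by composing rescaled homoclinic passages is due to Turaev~\cite{Turaev}, and Mints and Turaev~\cite{MT} obtain non-invertible plane maps as such limits. Here we need more than a prescribed return map. We realize a whole directed graph of transitions, and we must prove that \emph{no other} orbits lead from it to $x$.

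Throughout, $M$ is a compact connected smooth manifold of dimension $d$. Boundary and corners are allowed, so $M$ may be a cube. \emph{Smooth} means $C^\infty$, and \emph{generic} means belonging to a residual set. An \emph{$\varepsilon$-chain} is a sequence $q_0,\dots,q_m$ with $m\ge1$ and $\operatorname{dist}(f(q_i),q_{i+1})<\varepsilon$ for all $i<m$. A point is \emph{chain recurrent} if for every $\varepsilon>0$ some $\varepsilon$-chain leads from it to itself.

\section{Borel $\sa$-limit sets for generic continuous maps}\label{sec:C0}

The chain recurrent set of a generic continuous map of $M$ is a Cantor set of zero volume~\cite{KOU}. The next theorem therefore applies to an open dense set of points of full volume.

\begin{theorem}\label{th:C0}
Let $d\ge2$. For a generic $f\in C^0(M,M)$ and every point $x$ which is not chain recurrent, no point of $M$ belongs to the $\alpha$-limit sets of $d+2$ distinct backward orbits of $x$. Consequently $\sa(x)$ is Borel.
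\end{theorem}

\begin{proof}
Put $N=d+2$ and triangulate $M$. Fix a countable family of piecewise linear (PL) cubes $V\subset\Int M$ such that every point of $\Int M$ lies in the middle half $V'$ of arbitrarily small members. Fix also a countable family $\mathcal K$ of compact sets which contains a neighborhood base of every compact set.

A \emph{datum} consists of an integer $n\ge1$, disjoint cubes $V_1,\dots,V_N$ from our family, with union $V$, and a set $K\in\mathcal K$ disjoint from $V$. Given a datum, let $\mathcal O$ be the open set of maps with $f^{-1}(K\cup V)\subset\Int K$. Call $(a_i)\in\prod V_i'$ a \emph{merging tuple} if the points $f^n(a_i)$ coincide. Call $f\in\mathcal O$ \emph{separating} if there are disjoint compact sets $O_1,\dots,O_N$ with $f^{-1}(O_i)\subset\Int O_i$, such that every merging tuple has $a_i\in\Int O_i$ for at least two indices $i$. By compactness this is an open condition. We claim that it is dense in $\mathcal O$.

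By general position~\cite[Chapter 5]{RS}, we may start with a finite-to-one PL map $f\in\mathcal O$. Cut each $V_i$ into small cells by a finite union $Z_i$ of coordinate hyperplanes. Images and preimages under $f^n$ do not raise the dimension of polyhedra. Choosing $Z_1,\dots,Z_N$ successively in general position, we therefore get $\dim\bigcap_{i\in I}f^n(Z_i)\le d-|I|$ for every nonempty set $I$ of indices, with empty intersection when $|I|>d$. Thus at least two entries of each merging tuple lie in open cells. By compactness we can choose a closed rectangular block inside each open cell so that at least two entries always lie in the interiors of blocks.

Take a fine triangulation in which every $d$-simplex meeting $f^{-1}(K\cup V)$ is contained in $K$. Choose a point $c(F)$ inside each block $F$, and points $b(\Delta,1),\dots,b(\Delta,N)$ inside each $d$-simplex $\Delta\subset K$. Take all these points distinct and outside the image of the $(d-1)$-skeleton. Let $S_i$ consist of the points $b(\Delta,i)$ and the points $c(F)$ with $F\subset V_i$. The sets $f^{-1}(S_i)$ are finite and disjoint. Since $d\ge2$, each $\Delta\subset K$ contains disjoint closed PL balls $E(\Delta,i)\subset\Int\Delta$ with $f^{-1}(S_i)\cap\Delta\subset\Int E(\Delta,i)$. Surround the chosen points by disjoint closed balls, so small that the preimages of the balls around $S_i$ lie in $\bigcup_\Delta E(\Delta,i)$.

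Let $h_1$ be a homeomorphism, supported in the cells and preserving each, such that $h_1^{-1}(F)$ lies in the ball around $c(F)$. Let $h_2$ be a homeomorphism, supported in the simplices $\Delta\subset K$ and preserving each, such that $h_2^{-1}(E(\Delta,i))$ lies in the interior of the ball around $b(\Delta,i)$. Then $g=h_1\circ f\circ h_2$ is close to $f$. Forward $f$-orbits from $V$ never enter $K\cup V$ at a positive time, so $g^n=f^n$ on $V$. Let $O_i$ be the union of the blocks in $V_i$ and the balls around the points $b(\Delta,i)$. Then $g^{-1}(O_i)\subset\Int O_i$, so $g$ is separating. This proves the claim.

A generic $f$ therefore has image in $\Int M$ and is separating for every datum with $f\in\mathcal O$. Suppose that $x$ is not chain recurrent and has $N$ distinct backward orbits. For some $n$ their $n$th terms $a_1,\dots,a_N$ are distinct. Let $Y$ be the open set of points from which an $\varepsilon$-chain leads to some $a_i$. For small $\varepsilon$ no $a_i$ lies in $\overline Y$, since otherwise applying $f^n$ would give arbitrarily fine chains from $x$ to $x$. Choose small disjoint cubes with $a_i\in V_i'$, missing $\overline Y$. Then $f^{-1}(\overline Y\cup V)\subset Y$. Any neighborhood $K\in\mathcal K$ of this preimage with $K\subset Y$ completes a datum for which $f\in\mathcal O$. Hence two of the orbits eventually stay in disjoint compact sets, and so have disjoint $\alpha$-limit sets.

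Finally, the pairs consisting of a backward orbit of $x$ and a point of its $\alpha$-limit set form a $G_\delta$ subset of $M^\N\times M$. Its projection onto $\sa(x)$ is finite-to-one. By the Lusin--Novikov theorem~\cite[18.10]{Kechris}, a countable-to-one projection of a Borel set is Borel.
\end{proof}

\section{Non-Borel $\sa$-limit sets in a tower of networks}\label{sec:tower}

From now on $d\ge3$ and $f$ is $C^1$. We use maximum norms and the associated operator norms. Put
\[
B=[-1,1]^{d-2},\quad R=[-1,1]^2,\quad D=100R,\quad D_0=[-10,10]\times[-20,-10],\quad \kappa=\tfrac1{50}.
\]
The constant $\delta>0$ depends only on $d$ and is small enough for the estimates below.

A \emph{box} is the image of $B\times D$ under a smooth embedding of a neighborhood of $B\times D$ into $\Int M$. We write its points as $(z,w)$, and say that $(z,w)$ lies \emph{over} $w$. A \emph{branch} from a box $Q$ to a box $Q'$ consists of an integer $m\ge1$ and $C^1$ maps $\zeta:B\times D\to\Int B$ and $\varphi:B\times D\to\Int D$ such that
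\begin{equation}\label{cross}
f^m\big(\zeta(z',w),w\big)=\big(z',\varphi(z',w)\big)
\end{equation}
in the coordinates of $Q$ and $Q'$. The points $(\zeta(z',w),w)$ form the \emph{slab} of the branch. Their iterates at times $0<i<m$ form its \emph{route}, and those at time $m$ form its \emph{image}. We require:
\begin{enumerate}[label=(B\arabic*)]
\item $\zeta$ is at $C^1$ distance less than $\delta$ from a constant;
\item on the slab, $Df^m$ takes nonzero vectors with $|dw|\le|dz|$ to vectors with $|dw'|<\kappa|dz'|$.
\end{enumerate}
The branch is a \emph{loop} if $Q=Q'$, and is \emph{injective} if $f^m$ is a $C^1$ embedding of the slab. It \emph{sends $K$ into $K'$} if $\varphi(B\times K)\subset\Int K'$. It is \emph{$\varepsilon$-close to $\psi$ over $K$} if $\varphi(z',w)-\psi(w)$ has $C^1$ norm less than $\varepsilon$ on $B\times K$.

A \emph{tube} is the graph of a $C^1$ map $\gamma:B\to D$ with $\|D\gamma\|\le\kappa$. Solving $z=\zeta(z',\gamma(z))$ by the contraction principle, we see that a branch maps the part of a tube in its slab diffeomorphically onto a tube, and at least doubles distances on it. In particular,
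\begin{equation}\label{unique}
\text{at most one point of a tube follows a given infinite sequence of branches.}
\end{equation}

Fix a closed ball $X\subset M$. A point $q$ is \emph{lost} if, for some $\varepsilon>0$, no $\varepsilon$-chain leads from $q$ to $X$. This is an open condition on the pair $(f,q)$, even in the $C^0$ topology. A \emph{network} is a finite family of disjoint boxes and of branches between them such that $X\subset\Int(B\times R)$ in one of the boxes, called the \emph{root}, and:
\begin{enumerate}[label=(N\arabic*)]
\item routes miss all boxes, and slabs are disjoint from each other and from $X$;
\item every point of a box which lies in no slab is lost;
\item every branch sends $D_0$ into $D_0$.
\end{enumerate}
Thus a point of a box which is not lost lies in a slab, and its image under the branch either belongs to $X$ or is again not lost.

\begin{lemma}\label{lem:network}
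In a network, $X$ and the subsets $\partial B\times D$ and $B\times D_0$ of each box consist of lost points. A network persists under $C^1$-small perturbations of $f$, with the same boxes and with the maps $\zeta,\varphi$ varying continuously in $C^1$.
\end{lemma}

\begin{proof}
The sets $X$ and $\partial B\times D$ miss all slabs. Let $K$ be the union of the sets $B\times D_0$. Each point of $K$ is either lost or is carried by a branch into $\Int K$ without meeting $X$. By compactness there is $\varepsilon>0$ such that every $\varepsilon$-chain from $K$ to $X$ visits $K$ again. Considering the last visit shows that there is no such chain.

Differentiating~\eqref{cross} in $z'$ shows that $\partial z'/\partial z$ is invertible along each slab. The implicit function theorem therefore continues $\zeta$ and $\varphi$, and (B1), (B2), (N1), (N3) persist by compactness. The points of a box which are not lost form a compact subset of the parts of the slabs where $z'\in\Int B$. After a small perturbation, the points which are not lost stay close to this compact set. By local uniqueness of the implicit function they lie in the continued slabs, which gives (N2).
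\end{proof}

The following lemma is a version of the covering property of blenders~\cite{BD96}.

\begin{lemma}\label{lem:blender}
Let $S=[-1,1]^k$ and $l\in\{1,2\}$. For $e\in\{\pm\frac14\}^l$ let $g_e$ map $S\times[-1,1]^l$ into its interior. Suppose that $g_e$ is sufficiently $C^1$-close to $(s,v)\mapsto(a_e(s),\frac23v+e)$, where $a_e$ is affine and $\frac1{20}$-Lipschitz. Then the limit set of the contractions $g_e$ meets the graph of every $\kappa$-Lipschitz map $\gamma:S\to[-\frac12,\frac12]^l$. The required closeness does not depend on the maps $a_e$.
\end{lemma}

\begin{proof}
Choose $e$ with $|\gamma(0)-e|\le\frac14$. For the affine model, the preimage of the graph of $\gamma$ is the graph of $\frac32(\gamma\circ a_e-e)$. This function is bounded by $\frac32(\frac14+\kappa)<\frac12$ and is $\frac3{40}\kappa$-Lipschitz. By the contraction principle, the preimage under $g_e$ is again the graph of a $\kappa$-Lipschitz map into $[-\frac12,\frac12]^l$. Repeating the argument gives nested sets $g_{e_1}\circ\dots\circ g_{e_n}(S\times[-1,1]^l)$ which all meet the graph of $\gamma$.
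\end{proof}

For $e\in\{\pm\frac14\}^2$ put $\beta_e(w)=\frac23w+e$. A box of a network is a \emph{port} if the branches starting in it are four injective loops, respectively $\delta$-close to $\beta_e^{-1}$ over $\beta_e(\frac{11}{10}R)$, and at most one further branch. The latter, called its \emph{exit}, must be injective and send $\frac12R$ into $\frac12R$.

\begin{lemma}\label{lem:port}
Suppose that the exit of a port $P'$ leads to a port $P$. Then every point of $B\times R\subset P$ is the image, under a positive iterate of $f$, of a point of $B\times R\subset P'$.
\end{lemma}

\begin{proof}
The loops of $P$ have inverses $g_e$ on $B\times R$ which satisfy Lemma~\ref{lem:blender}, with $S=B$ and constant $a_e$. The exit maps part of $B\times\{0\}\subset P'$ onto a tube over $\frac12R$. This tube contains a point $q$ of the limit set, say with address $e_1e_2\cdots$. Since the exit is injective and $q\in\Int(B\times R)$, the image of $B\times R\subset P'$ contains a neighborhood of $q$. For any $x\in B\times R\subset P$ and large $n$, the point $g_{e_1}\circ\dots\circ g_{e_n}(x)$ lies in this neighborhood.
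\end{proof}

Let $\cT$ be the compact space of sequences $\tau=(\tau_n)_{n\ge1}$ of integers with $0\le\tau_n<n$. We regard $\tau$ as a tree with vertex set $\N$ in which $\tau_n$ is the parent of $n$. It is \emph{ill-founded} if there are $0=j_0<j_1<\cdots$ with $\tau_{j_{i+1}}=j_i$ for all $i$. We write $\tau|n=(\tau_1,\dots,\tau_n)$, and $\sigma$ always denotes a finite word of this form. A \emph{network of level $n$} consists of ports $P_\sigma$, $\len\sigma\le n$, and further boxes $Q_\sigma$, $\len\sigma=n$, such that:
\begin{enumerate}[label=(L\arabic*)]
\item $P_\emptyset$ is the root and has no exit, and if $\len\sigma=j\ge1$ then $P_\sigma$ has an exit to $P_{\sigma|\sigma_j}$;
\item apart from loops, $Q_\sigma$ has exactly $n+1$ branches, called its \emph{exits}, which lead to $P_{\sigma|0},\dots,P_{\sigma|n}$, and exits of different boxes $Q_\sigma$ have disjoint images;
\item if $n\ge1$, the union of the slabs in each $Q_\sigma$ has diameter less than $1/n$ in $M$.
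\end{enumerate}
A \emph{tower} is a sequence of networks of levels $0,1,2,\dots$ in which the box $P_\sigma$ does not depend on the level, and the boxes $P_{\sigma i}$ and $Q_{\sigma i}$ lie in the subset $B\times\Int D$ of $Q_\sigma$.

We call an analytic set \emph{$\SI$-complete} if the set of ill-founded subtrees of $\N^{<\N}$ is its preimage under a continuous map. Such a set is not Borel~\cite[27.1]{Kechris}.

\begin{theorem}\label{th:tower}
If $f$ has a tower, then $\sa(x)$ is $\SI$-complete for every $x\in X$.
\end{theorem}

\begin{proof}
The set $\sa(x)$ is analytic by~\cite[Theorem 1]{JMR}. Let $N_\sigma$ be the compact set of points of $Q_\sigma$ which are not lost. By Lemma~\ref{lem:port}, every port contains an iterated preimage of $x$, so $N_\sigma\ne\emptyset$. By (L3), the intersection $\bigcap_nN_{\tau|n}$ is a single point $y_\tau$, which depends continuously on $\tau\in\cT$. Since $\partial B\times D$ is lost, $y_\tau$ is interior to every $Q_{\tau|n}$.

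Suppose that $\tau$ is ill-founded, as witnessed by $(j_i)$. Repeated use of Lemma~\ref{lem:port} gives a backward orbit of $x$ which visits $P_{\tau|j_1},P_{\tau|j_2},\dots$ in turn. The $i$th of these visits lies in $N_{\tau|(j_i-1)}$. Hence $y_\tau\in\sa(x)$.

We claim that the converse holds with at most countably many exceptions $\tau$. Let a backward orbit $(x_k)$ of $x$ accumulate at $y_\tau$, and let $\mathcal J$ be the set of all $j$ for which it visits $P_{\tau|j}$. Fix $n$. There are arbitrarily large $k$ with $x_k\in Q_{\tau|n}$, and none of $x_k,\dots,x_1$ is lost. In forward time these points therefore follow branches of the network of level $n$. They follow loops of $Q_{\tau|n}$, then take an exit to some $P_{\tau|j}$, and then pass from port to port until they reach the root. Thus $\mathcal J\cap[0,n]$ consists of $j$ and its ancestors in $\tau$. As this holds for every $n$, the tree $\tau$ is ill-founded if $\mathcal J$ is infinite.

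Suppose instead that $\mathcal J$ has a largest element $j$. Let $x^*$ be the earliest point of the orbit, in forward time, which lies in $P_{\tau|j}$. For every $n\ge j$, the point $x^*$ is in the image of an exit of $Q_{\tau|n}$. By (L2), $x^*$ determines $\tau$. But $x^*$ reaches $x$ along finitely many branches of ports in the network of level $j$, and these branches are injective. There are only countably many such points $x^*$, so the claim follows.

It remains to avoid the exceptions. Enumerate $\N^{<\N}$ as $s_0=\emptyset,s_1,\dots$ so that each word comes after its initial segments, and let $s_{i'}$ be $s_i$ with its last letter removed. Choose $\omega\in2^\N$ different from $(\tau_{2i+2})_{i\in\N}$ for every exceptional $\tau$. Given a tree $T\subset\N^{<\N}$, define $\tau=\tau(T)$ by
\[
\tau_{2i+2}=\omega_i,\qquad
\tau_{2i+1}=\begin{cases}2i'+1&\text{if $i\ge1$ and $s_i\in T$},\\0&\text{otherwise.}\end{cases}
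\]
Then $\tau(T)$ depends continuously on $T$, is never exceptional, and is ill-founded exactly when $T$ is. The map $T\mapsto y_{\tau(T)}$ is the required reduction.
\end{proof}

\section{Plane maps built from folds}\label{sec:plane}

In this section $(x,y)$ are coordinates in the plane. Let $\Theta(x,y)=(x^2,y)$. Let $\cS$ be the set of smooth maps $\R^2\to\R^2$ which are limits, in $C^1$ on compact sets, of compositions of $\Theta$ and invertible affine maps. It is a closed semigroup.

Write $\mathcal D$ for the group of diffeomorphisms of the plane which are isotopic to the identity with compact support. We use the \emph{disc theorem}~\cite[Chapter 8, \S3]{Hirsch}: an orientation-preserving embedding into the plane of a finite union of disjoint closed discs extends to an element of $\mathcal D$. The proof of the next lemma follows the method of Anders\'en and Lempert~\cite{AL}.

\begin{lemma}\label{lem:diff}
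$\mathcal D\subset\cS$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the set of vector fields $V=\partial_s\Phi_s|_{s=0}$, where $(\Phi_s)_{s\in\R}$ is a smooth family in $\cS$ with $\Phi_0=\mathrm{id}$. Composing and reparametrizing families shows that $\mathfrak g$ is a vector space. It is invariant under conjugation by any element of $\cS$ whose inverse is in $\cS$. It contains the affine fields, and also $x^2\partial_x$ and $y^2\partial_y$, because $(x+sx^2,y)\in\cS$. By the convergence of Euler's method, $(\Phi_{s/n})^n$ tends in $C^1$ to the time-$s$ map of $V$ on any compact set where that map is defined.

Suppose that $x^k\partial_y\in\mathfrak g$. Then the shears $(x,y+sx^k)$ lie in $\cS$. Conjugating a polynomial field $V\in\mathfrak g$ by them gives a family in $\mathfrak g$ which is polynomial in $s$. Its coefficients lie in $\mathfrak g$, so $[x^k\partial_y,V]\in\mathfrak g$. For $k\ge1$ we have
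\begin{gather*}
[x^k\partial_y,x^2\partial_x]=-kx^{k+1}\partial_y,\qquad [x^{k-1}\partial_y,y^2\partial_y]=2x^{k-1}y\partial_y,\\
[x^k\partial_y,y\partial_x]=x^k\partial_x-kx^{k-1}y\partial_y.
\end{gather*}
Hence all $x^k\partial_y$ and $x^k\partial_x$ lie in $\mathfrak g$. Powers of linear forms span the polynomials, so by linear invariance $\mathfrak g$ contains every polynomial field. By polynomial approximation, $\cS$ contains the flow of every compactly supported smooth field. Compositions of such flows approximate every element of $\mathcal D$.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $K_1,\dots,K_m\subset D$ be disjoint closed rectangles, let $U$ be an open rectangle, and let $\psi_i:K_i\to U$. Suppose that each $\psi_i$ is affine with positive determinant, except that $\psi_1$ may be $\Theta$ composed on both sides with translations. Then there is $\psi\in\cS$ with $\psi(D)\subset U$ and $\psi=\psi_i$ on $K_i$. If all $\psi_i$ are affine and have disjoint images, then $\psi$ can be taken to be a diffeomorphism.
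\end{lemma}

\begin{proof}
The condition $\psi(D)\subset U$ can be arranged at the end, by composing with an element of $\mathcal D$ which fixes the sets $\psi_i(K_i)$ pointwise. The last assertion then follows from the disc theorem and Lemma~\ref{lem:diff}.

In general, choose $c$ with $U\subset[-c,c]\times\R$. We first find $\psi'\in\cS$ equal to $\psi_i+(3ci,0)$ on $K_i$. If there is no fold, we use the disc theorem. Otherwise we may translate and assume that $\psi_1=\Theta$. Move the other rectangles far into the half-plane $x>0$ by an element of $\mathcal D$ fixing $K_1$, apply $\Theta$, and then correct the resulting embeddings by a second element of $\mathcal D$.

A high iterate $T$ of $x\mapsto2x^2-1$ has at least $m$ increasing laps onto $[-1,1]$. So there is an increasing diffeomorphism $h$ of $\R$ with $2c\,T(h(x))=x-3ci$ for $|x-3ci|\le c$ and $1\le i\le m$. By the disc theorem and Lemma~\ref{lem:diff}, the map $(2c\,T(h(x)),y)$ belongs to $\cS$. Composing it with $\psi'$ completes the proof.
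\end{proof}

\section{Non-Borel $\sa$-limit sets for generic smooth maps}\label{sec:smooth}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $d\ge3$ and let $X\subset\Int M$ be a smoothly embedded closed $d$-ball. Every homotopy class of self-maps of $M$ contains a nonempty open set $\mathcal U\subset C^1(M,M)$ with the following property. For each $1\le r\le\infty$ and for a $C^r$-generic $f\in\mathcal U\cap C^r(M,M)$, the set $\sa(x)$ is $\SI$-complete for every $x\in X$.
\end{theorem}

We will build a tower in which each $Q_\sigma$ carries a mechanism for producing the next level. Write $w=(w_1,w_2)$, let $J$ be the rotation by a right angle, and put
\begin{gather*}
o_1=(10,0),\quad o_2=(15,0),\quad o_3=(25,0),\quad H=[-2,2]\times[-\tfrac1{10},\tfrac1{10}],\\
W'=[-5,20]\times[-5,5],\quad W=[-5,30]\times[-5,5],\quad W^*=[-10,10]\times[10,20],\\
\beta_\pm(w)=(\tfrac1{20}w_1\pm\tfrac14,\ \tfrac23w_2\pm\tfrac14).
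\end{gather*}
Consider the following disjoint rectangles, called \emph{pieces}, and model maps.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{name}&\text{piece}&\text{model}\\\hline
\text{source}&\frac1{20}R&w\mapsto1000Jw\\
\text{blender}&\beta_\pm(\frac{11}{10}R)&\beta_\pm^{-1}\\
\text{saddle}&o_1+(0,\pm\frac12)+H&o_1+(0,\pm\frac12)+w\mapsto o_1+(\frac14w_1,20w_2)\\
\text{link}&o_1+H&o_1+w\mapsto(20w_2,-\frac14w_1)\\
\text{fold}&o_2+2R&o_2+w\mapsto o_1+\Theta(w)\\
\text{fork}&o_3+2R&o_3+w\mapsto o_1+w
\end{array}
\]
For each $k\ge1$ fix disjoint closed intervals $I_0,\dots,I_{k-1}\subset[-10,10]$ of length $1/k$, and put
\[
W_j=I_j\times[10,20],\qquad W_j^-=I_j\times[10,13],\qquad W_j^+=I_j\times[17,20].
\]
Let $W_j^\circ$ be the product of the open middle third of $I_j$ with $(11,19)$.

A box $Q$ of a network is \emph{active with $k$ exits} if no branch from another box leads to $Q$, and the branches starting in $Q$ are two loops $F,F_1$ and exits numbered $0,\dots,k-1$, such that:
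\begin{enumerate}[label=(A\arabic*)]
\item both loops satisfy (B1) with $\delta/k$ in place of $\delta$, the loop $F$ is $\delta/k$-close to the model over every piece, and $F_1$ is $\delta/k$-close to $o_3+w\mapsto o_1+Jw$ over the fork piece;
\item $F$ sends $W^*$ into $D_0$, and $F_1$ sends $W'\cup W^*$ into $D_0$;
\item exit $j$ is injective, sends $W_j^+$ into $\frac12R$, and sends $W$, $W_j^-$, and all $W_i$ with $i\ne j$ into $D_0$.
\end{enumerate}
These conditions are $C^1$-open. By Lemma~\ref{lem:network}, a point of $Q$ which is not lost must take
\begin{equation}\label{forced}
F\ \text{ if it lies over }W',\qquad F\text{ or }F_1\ \text{ if over }W,\qquad\text{exit }j\ \text{ if over }W_j.
\end{equation}

A \emph{diagram} consists of finitely many vertices and arrows, with at least one arrow starting at each vertex. Each arrow starts at a vertex and has a label $\psi\in\cS$. Either it ends at a vertex and $\psi(D)\subset\Int D$, or it ends at a number $j<k$ and $\psi$ embeds $D$ in $W_j^\circ$.

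\begin{proposition}\label{prop:renorm}
Let $f\in C^r(M,M)$ have a network with an active box $Q$ with $k$ exits. Let a diagram and $\varepsilon>0$ be given. Arbitrarily $C^r$-close to $f$ there is a map which has disjoint boxes in $B\times\Int D\subset Q$, one for each vertex, and branches, one for each arrow, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item An arrow between vertices gives a branch between their boxes which is $\varepsilon$-close to its label over $D$.
\item An arrow ending at $j$ gives an injective branch whose final part is exit $j$ of $Q$. A slab point over $u$ enters the slab of that exit over a point at distance less than $1/(3k)$ from $\psi(u)$. Arrows ending at $j$ with disjoint sets $\psi(D)$ give branches with disjoint images.
\item Each new map $\zeta$ is $\varepsilon$-close to a constant in $C^1$, and the union of the slabs in each new box has diameter less than $\varepsilon$ in $M$.
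\item Conditions \textup{(N1)} and \textup{(N2)} still hold when $Q$ and its branches are replaced by the new boxes and branches.
\end{enumerate}
\end{proposition}

\begin{proof}
All perturbations below are so small that the network persists and $Q$ stays active. We first make $f$ smooth, with image in $\Int M$.

\smallskip
\emph{Step 1: The source.}
Over the source piece, $F$ has an inverse $g$ defined on $Q^*=B\times40R$. It is a contraction of $Q^*$, with a fixed point $p\in\Int(B\times R)$, and $Dg(p)$ is close to $\operatorname{diag}(0,(1000J)^{-1})$. Thus $DF(p)$ has an invariant plane close to $\{dz=0\}$, on which it is conjugate to $A=\rho\rot_\theta$ with $\rho$ close to $1000$. It has a complementary invariant space close to $\{dw=0\}$, on which it acts by a matrix $A_*$. As $\delta$ is small,
\begin{equation}\label{strong}
\|A_*^{-n}\|=O(\rho^{-20n}).
\end{equation}
After a perturbation near $p$, the rotation $\rot_\theta$ is irrational and the eigenvalues of $DF(p)$ have no resonances. By Sternberg's theorem~\cite{Sternberg}, a smooth local contraction with invertible derivative and no resonances is smoothly linearizable. Extending the linearizing chart by means of $g$, we get a smooth embedding $(\xi,\pi):Q^*\to\R^{d-2}\times\R^2$ with
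\[
\xi\circ g=A_*^{-1}\xi,\qquad\pi\circ g=A^{-1}\pi.
\]

If two points of the slab of $F$ over the source piece satisfy $|\Delta w|\le|\Delta z|$, then by (A1) their images satisfy
\begin{equation}\label{leaf}
|\Delta w|\le1001(\delta/k)\,|\Delta z|.
\end{equation}
Any two points of $Q^*$ with the same value of $\pi$ satisfy $|\Delta w|\le|\Delta z|$ after many applications of $g$. Hence they satisfy~\eqref{leaf} themselves, and the same holds for vectors in $\ker D\pi$. So $(z,\pi)$ is also a chart on $Q^*$, and the level set of $\pi$ through $(0,\omega)$, $\omega\in35R$, is a tube. We call these tubes \emph{leaves}.

The map $\chi(\omega)=\pi(0,\omega)$ embeds $35R$ in the plane. It extends to an element of $\cS$, by the disc theorem, Lemma~\ref{lem:diff}, and a reflection if necessary. The form of $g$ gives $A^{-1}\chi(30R)\subset\chi(0.032R)$, and therefore
\begin{equation}\label{wait}
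A^{-i}\chi(30R)\subset\chi(0.032R)\qquad\text{for all }i\ge1.
\end{equation}

\smallskip
\emph{Step 2: Curves approximated by preimages of $p$.}
Let $Y$ be the set of points whose $F$-orbit reaches $p$ after passing only over saddle, link, and blender pieces. The two inverses of $F$ over the blender pieces are contractions of $B\times R$ which satisfy Lemma~\ref{lem:blender}, with $s=(z,w_1)$ and $v=w_2$. Their limit set $\Lambda$ lies in $\overline Y$, because $p\in B\times R$.

Use coordinates centered at $o_1$. A \emph{sheet} is a graph $w_1=\eta(z,w_2)$ over $B\times[-1,1]$, where $\eta$ is $1$-Lipschitz and $|\eta|\le\frac32$. Over each of the two saddle pieces, $F$ maps part of any sheet onto a sheet and expands distances on it at least tenfold. Over the link, $F$ maps part of any sheet onto a graph as in Lemma~\ref{lem:blender}: for the model, the graphed function is bounded by $\frac38$ and is $\frac1{80}$-Lipschitz. These statements pass from the models to $F$ by the contraction principle. So every sheet contains a point which the link maps into $\Lambda$.

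For an itinerary $s\in\{+,-\}^\N$ and $|\lambda|\le\frac32$, let $\gamma_s(\lambda)$ be the unique point of the sheet $w_1=\lambda$ which follows the saddle pieces in the order $s$. By uniqueness and compactness the curves $\gamma_s$ are continuous. They are pairwise disjoint and satisfy $|w_2|\le\frac35$. Arbitrarily small parts of the sheet around $\gamma_s(\lambda)$ are mapped onto whole sheets, and hence contain points which later reach $\Lambda$. As $F$ is a local diffeomorphism along these orbits, we conclude that
\begin{equation}\label{curves}
\gamma_s\subset\overline Y\qquad\text{for every }s.
\end{equation}

\smallskip
\emph{Step 3: Folds and forks.}
Fix $s$. The image of the part of the slab of $F$ over the fold piece contains $\gamma_s(1)$, and contains no $\gamma_s(\lambda)$ with $\lambda\le-1$. Take the least $\lambda$ for which $\gamma_s(\lambda)=F(q)$ with $q$ over the fold piece. The boundary of $2R$ is mapped by $\Theta$ into $\{w_1=4\}\cup\{|w_2|=2\}$, and $\gamma_s$ has $z\in\Int B$. So $q$ is an interior point of this part of the slab. By minimality of $\lambda$, it is a critical point of $F$. We call it a \emph{fold point}.

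Next pull $\gamma_s$ back over the fork piece by $F$ and by $F_1$, and project both curves along leaves to $z=0$. One projection crosses the square $o_3+R$ from left to right and the other from bottom to top, so they meet. We obtain a leaf containing points $q',q''$ with $F(q'),F_1(q'')\in\gamma_s$. We call this pair a \emph{fork}. By~\eqref{unique}, different itineraries give fold points on different leaves, and forks on different leaves. Select as many fold points and forks as Step 6 will require; this finite number depends only on the diagram, $\chi$, and $\varepsilon$.

We assign to each selected point a \emph{control point}. For a point of a fork it is the point itself. For a fold point $q$, at least one point on the orbit from $q$ to $F(q)$, excluding the last, is critical for $f$. Perturb $f$ near these critical points, keeping their images, so that exactly one remains critical and $f$ has a Whitney fold there. This is the control point.

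The critical points just considered do not lie on orbit segments of loops starting over the other pieces where the models are invertible, because the loops are local diffeomorphisms there. The orbit segments of different fold points are disjoint, because their first returns to $Q$ differ. Points of forks lie on no route, by (N1). We may therefore perturb independently near the control points, without changing $g$, $\pi$, or $Y$. Using~\eqref{curves}, we arrange that the first return of every selected point belongs to $Y$. At a fold we do this by a local translation in the target, which preserves the fold.

The orbit from a selected point $q$ to $p$ will be called a \emph{passage}. It meets its own control point once and meets no other. We observe that
\begin{equation}\label{only}
\text{on the leaf of a selected point, all points other than the selected ones are lost.}
\end{equation}
Indeed, by~\eqref{forced} a point of this leaf which is not lost takes the same first branch as a selected point $q$ of the leaf. All subsequent tubes through the orbit of $q$ lie over $W'$. So both points follow $F$ forever afterwards, and they coincide by~\eqref{unique}.

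Let $E$ be the germ at $q$ of the iterate of $f$ along the passage, and put $a=\pi(q)$ and $v=\pi-a$. The germ $E$ embeds the leaf of $q$ in a tube through $p$, and this tube is transverse to $\{\xi=0\}$. Hence $E$ can be written as
\[
(z,v)=(Z(\xi,v),v)\ \longmapsto\ (\xi,\pi)=(\xi,G(\xi,v)),\qquad G(0,0)=0,
\]
with smooth $Z$ and $G$. Put $G^0(v)=G(0,v)$. For a point of a fork, $DG^0(0)$ is invertible. For a fold point it has rank one, and the second derivative of $G^0$ along its kernel does not lie in its image.

We have two freedoms. First, $E$ is the germ of $f$ at the control point, composed on both sides with local diffeomorphisms. So any smooth finite-parameter deformation of $G$ is realized, for small parameters and on a fixed neighborhood of $q$, by a smooth deformation of $f$ near the control point. Second, prolonging the passage by $i$ turns at $p$ replaces $G$ by $A^iG$. Since $\rot_\theta$ is irrational, a prolongation and an arbitrarily small rotation of $G$ turn the image of $DG^0(0)$ at a fold into any prescribed line, without changing the kernel. We call this \emph{aligning} the passage.

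\smallskip
\emph{Step 4: Rescaling one passage.}
Let $n\to\infty$ along a sequence for which $\rot_{n\theta}\to\mathrm{id}$, and put $t=\rho^{-n}$. A \emph{stage} is a passage followed by $hn$ iterates of $F$, where $1\le h\le8$. At its beginning and end we use coordinates $u,u'$ defined by
\[
\pi=a+Lu,\qquad\pi=a'+L'u'.
\]
Here $L,L'$ are invertible linear maps depending on $t$, with $L\to0$, $L'$ bounded, and $\|L'^{-1}\|=O(t^{-8})$. Given a vector $c$ and linear maps $T\to0$, replace $G$ by
\[
\rot_{-hn\theta}\big(G(\xi,v)+Tv+t^h(a'+L'c)\big).
\]
The corresponding perturbation of $f$ tends to zero in $C^\infty$. Define
\begin{equation}\label{Psi}
\Psi_t(u)=c+t^{-h}L'^{-1}\big(G^0(Lu)+TLu\big).
\end{equation}
Let $u$ range over a compact set $K$. Assume that $\Psi_t\to\Psi$ in $C^1$ near $K$, and that $a'+L'\Psi_t(K)$ stays in a compact subset of $\Int\chi(30R)$.

An orbit follows the stage from $(z,u)$ to $(z',u')$ when $z=Z(\xi,Lu)$ and
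\begin{equation}\label{stage}
u'=\Psi_t(u)+t^{-h}L'^{-1}\big(G(\xi,Lu)-G(0,Lu)\big),\qquad\xi=A_*^{-hn}\,\hat\xi(z',a'+L'u'),
\end{equation}
where $\hat\xi$ expresses $\xi$ in the chart $(z,\pi)$. By~\eqref{strong}, the term added to $\Psi_t(u)$ is $O(t^4)$ in $C^1$ as a function of $(z',u,u')$. So for every $z'\in B$ and $u\in K$ there is a unique solution with $u'$ near $\Psi(u)$. The stage thus has the form~\eqref{cross}, with
\begin{equation}\label{limit}
\zeta\to\text{constant},\qquad\varphi(z',u)\to\Psi(u)\qquad\text{in }C^1.
\end{equation}
We call $\Psi$ the \emph{limit} of the stage.

We claim that for large $n$ these solutions account for all points with $\pi\in a+LK$ which are not lost. At a fork, the solutions of both stages are meant. Being lost is open in the map and the point, so by~\eqref{only} such a point is at distance $o(1)$ from a selected point of the leaf. It follows the corresponding passage and arrives near $p$ with coordinates
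\[
\xi=o(1),\qquad\pi=A^{-hn}(a'+L'\Psi_t(u))+O(|\xi|).
\]
Suppose that it then takes $i<hn$ steps of $F$ over the source piece, staying in $Q^*$. Then $|\xi|=O(\|A_*^{-i}\|)$. Together with $\xi=o(1)$ and~\eqref{strong}, this gives $\rho^i|\xi|=o(1)$ uniformly in $i$. By~\eqref{wait} and~\eqref{leaf}, the point now lies over $0.035R$. It is not lost, so by~\eqref{forced} it takes another step of $F$, which again ends in $Q^*$. By induction it completes the stage and satisfies~\eqref{stage}. This proves the claim.

\smallskip
\emph{Step 5: The available limits.}
We say that a coordinate has \emph{scale} $t^\nu$ if the corresponding map $L$ or $L'$ is $t^\nu\,\mathrm{id}$. For each passage of a fork we use initial scale $t^6$, final scale $t^5$, and $h=1$, $T=0$, $c=0$. The limit is the invertible linear map $DG^0(0)$.

A \emph{block} consists of two consecutive stages whose passages start at fold points, with germs $G_1^0,G_2^0$. Choose a basis $e_1,e_2$ with $DG_2^0(0)e_1=0$. Align the first passage so that $DG^0_1(0)v=l(v)e_1$ for a nonzero linear form $l$. The vectors
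\[
b_1=\tfrac12D^2G_2^0(0)(e_1,e_1),\qquad b_2=DG_2^0(0)e_2
\]
are independent. Choose any linear form $l'$, any vectors $b,c$, any $\nu\in\{0,5,6\}$, and $\mu\in\{t^3,t^4\}$. Put $L_*u=t^4(u_1e_1+\mu u_2e_2)$.

The first stage has $L=t^5\,\mathrm{id}$, $L'=L_*$, $h=1$, $Tv=\mu\,l'(v)e_2$, and zero constant term. Its $a'$ is the value $a$ of the second passage. By~\eqref{Psi} and Taylor's formula,
\[
\Psi_t(u)=(l(u),l'(u))+O(t^5/\mu).
\]
The second stage has $L=L_*$, $L'=t^\nu\,\mathrm{id}$, $Te_1=\mu b$, $Te_2=0$, constant term $c$, and $h$ determined by $t^{h+\nu}=t^4\mu$. Since $G_2^0(L_*u)=t^4\mu u_2b_2+t^8u_1^2b_1+O(t^8\mu)$, it has
\[
\Psi_t(u)=c+u_1b+u_2b_2+(t^4/\mu)\,u_1^2b_1+O(t^4).
\]
Both estimates hold in $C^1$ on compact sets. So the block leads from scale $t^5$ to scale $t^\nu$, and the composition of its two limits is
\[
c+l(u)b+l'(u)b_2\quad\text{if }\mu=t^3,\qquad c+l(u)b+l'(u)b_2+l(u)^2b_1\quad\text{if }\mu=t^4.
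\]
In the first case we can obtain any prescribed invertible affine map. To do so, align the second passage so that $b_2$ spans the image of $\ker l$ under the linear part of that map, and then solve for $l'$, $b$, and $c$. In the second case take $b=c=0$ and $l'$ independent of $l$. We obtain $\Theta$ composed on both sides with invertible linear maps, and these can be cancelled by adjacent affine blocks. Consequently, every composition of $\Theta$ and invertible affine maps is the limit of a finite chain of blocks.

\smallskip
\emph{Step 6: Assembly.}
Approximate the label $\psi$ of each arrow closely in $C^1(D)$ by such a composition. For an arrow ending at a number $j$, approximate $\chi\circ\psi\in\cS$ instead.

At each vertex begin with a block whose limit is the identity. If $a$ is the value of $\pi$ at its first passage, the box of the vertex is $\{z\in B,\ \pi\in a+t^5D\}$, with coordinates $(z,u)$. Then use forks to split into as many chains as there are outgoing arrows. Follow each stage of a fork by an affine block which cancels its limit. Continue each chain with the blocks for its arrow.

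Every passage is used only once, and the final coordinate of each stage is the initial coordinate of the next. A block ends at scale $t^6$ if a fork follows, and at scale $t^5$ if another block follows. A chain for an arrow ending at a vertex ends in the coordinates of that vertex's box. A chain for an arrow ending at $j$ ends with $a'=0$ and scale $1$, that is, in the coordinate $\pi$ itself. All alignments are made before $n$ tends to infinity. For the compact sets $K$ of Step 4 take small neighborhoods of the successive images of $D$ under the limits. The assumptions of Step 4 then hold, since the fold piece, the fork piece, and $W^*$ lie well inside $30R$.

To compose two maps of the form~\eqref{cross}, one solves $z_1=\zeta_2(z_2,\varphi_1(z_1,u))$ for the intermediate coordinate $z_1\in B$. As $\partial\varphi_1/\partial z_1\to0$, the solution exists and is unique. The composite again satisfies~\eqref{limit}, with the composition of the limits. Conditions (B1) and (B2) follow from~\eqref{limit} for large $n$. This proves (i).

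Now consider an arrow ending at $j$. Its chain carries points over $u$ close to the leaf through $(0,\psi(u))$. By~\eqref{leaf} they arrive over points within $1/(3k)$ of $\psi(u)$, hence over $W_j$. Exit $j$ maps part of each leaf diffeomorphically onto a tube, so it also has the form~\eqref{cross} in the chart $(z,\pi)$, say with maps $\zeta_2,\varphi_2$. Compose the chain with this exit as above. The resulting $\zeta$ tends to a constant, and the resulting $\varphi$ tends to $\varphi_2(z',\Psi(u))$, where $\Psi$ is our approximation of the embedding $\chi\circ\psi$. Since the exit is injective, so is the composite for large $n$. Condition (B2) holds because the chain takes the cone $|du|\le|dz|$ to vectors nearly tangent to the leaves, to which (B2) for the exit applies. Disjoint sets $\psi(D)$ give disjoint sets of arrival, and hence disjoint images. This proves (ii).

All slabs in a new box shrink to the starting point of its first passage, so (iii) holds. The new boxes shrink to distinct leaves, so they are disjoint. Slabs in the same box are disjoint because their orbits separate at a fork. Between visits to $Q$, the new routes run along old routes. Their intermediate visits to $Q$ lie over the source, blender, saddle, or link pieces, or over $W^*$, or near selected leaves which are not those of the new boxes. This gives (N1). Finally, a point of a new box which is not lost follows one of the chains, by the claim in Step 4. If it arrives over $W_j$, it takes exit $j$ by~\eqref{forced}. So it lies in a new slab, which gives (N2).
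\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Call a network of level $n$ \emph{active} if each $Q_\sigma$ is active with $n+1$ exits, exit $j$ leading to $P_{\sigma|j}$. The conditions on a single branch of a port or an active box, including (N3), prescribe a model map or a target rectangle on finitely many disjoint rectangles. Lemma~\ref{lem:interp} therefore provides $\psi\in\cS$, with $\psi(D)\subset\Int D$, such that $\varphi(z',w)=\psi(w)$ satisfies these conditions. It is a diffeomorphism when the branch has to be injective. We call $\psi$ a \emph{standard label} for the branch.

We first construct an active network of level $0$. In a chart, take boxes $P_\emptyset$ and $Q_\emptyset$ which are disjoint translates of $B\times D$ in the $w$ direction, and a point $q_*=(0,w_*)$ far from both. In the given homotopy class choose a smooth map which equals $q_*$ on a large cube containing all of them. For each of the seven required branches choose a different point $c\in\Int B$ and a standard label $\psi$. Near the slab $\{\lambda|z-c|\le1\}$, with $\lambda$ large, redefine the map as
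\[
(z,w)\mapsto(\lambda(z-c),\psi(w))
\]
in the coordinates of the initial and final boxes. Interpolate back to $q_*$ within a thin neighborhood of the slab, by first moving the second component to $w_*$ and only then moving the first component to $0$. A point of a box outside the slabs is now mapped to a point with $z\notin B$ or $w=w_*$. It is then mapped to $q_*$, near which the map is constant. We thus get an active network of level $0$ for any small ball in $\Int(B\times R)\subset P_\emptyset$ which misses the slabs. After conjugating by a diffeomorphism isotopic to the identity, this ball is $X$. Let $\mathcal U$ be a $C^1$-open neighborhood of our map, within its homotopy class, on which the active network persists.

Next let $f\in C^r(M,M)$ have an active network of level $n$. For each $Q_\sigma$ form a diagram with vertices $P_{\sigma i}$ and $Q_{\sigma i}$, $0\le i\le n$. Give standard labels to the four loops at $P_{\sigma i}$, the two loops at $Q_{\sigma i}$, and an arrow from $Q_{\sigma i}$ to $P_{\sigma i}$, which will be exit $n+1$. Add an arrow from $P_{\sigma i}$ to the number $i$, and arrows from $Q_{\sigma i}$ to all numbers $j\le n$.

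Assign to the arrows ending at $j$ pairwise disjoint open vertical strips $U\subset W_j^\circ$ of full height. By Lemma~\ref{lem:interp}, each such arrow has a label which embeds $D$ in its strip, takes the rectangle that must be sent into $\frac12R$ to $U\cap\{w_2>18\}$, and takes the rectangles that must be sent into $D_0$ to $U\cap\{w_2<12\}$. Apply Proposition~\ref{prop:renorm} to the boxes $Q_\sigma$ one after another, with small $\varepsilon$. By (ii) and (A3), the new exits send these rectangles where required. The images of new exits to old ports are pairwise disjoint subsets of the images of the old exits, so (L2) holds. We obtain a map arbitrarily $C^r$-close to $f$ with an active network of level $n+1$, whose boxes are nested as in a tower. This network persists on a neighborhood of the map.

We can now construct families $\mathcal V_n$ of pairwise disjoint open subsets of $\mathcal U\cap C^r(M,M)$, each set carrying an active network of level $n$ with fixed boxes. Let $\mathcal V_0$ consist of the whole set. Inside each member of $\mathcal V_n$ choose a maximal disjoint family of open sets which carry a next level, and let $\mathcal V_{n+1}$ be the union of these families. By the preceding paragraph, each $\bigcup\mathcal V_n$ is open and dense. A map in the residual set $\bigcap_n\bigcup\mathcal V_n$ belongs to a unique nested sequence of these open sets, and so it has a tower. Theorem~\ref{th:tower} completes the proof.
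\end{proof}

\begin{remark}
A connected manifold contains embedded balls whose complement has arbitrarily small volume, so the points with non-Borel $\sa$-limit sets may make up any proportion of $M$ less than one. By Lemma~\ref{lem:network}, no point of $X$ is chain recurrent. These are exactly the kind of points to which Theorem~\ref{th:C0} applies, and so Theorem~\ref{th:main} cannot be extended to $r=0$.
\end{remark}

\begin{remark}
Theorem~\ref{th:main} is false on the interval, by~\cite{HR}. Our proof uses two dimensions for the rescaled dynamics, and at least one more for the tubes, which allow a small box to reach one port while missing the others. We do not know whether the theorem holds on surfaces.
\end{remark}

\end{document}
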